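# A short proof of Ross's theorem on periodic body–bar frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross characterized the generically minimally rigid body–bar frameworks on the three-dimensional fixed torus, and Tanigawa extended her theorem to all dimensions. We give a one-page proof, valid in all dimensions, that uses only elementary linear algebra. The idea is to take a minimal dependent set of bars and move one of them. The same argument gives a characterization for a flexible lattice with prescribed gains.

## 1. The theorem

Fix $d\ge 2$ and put $D=\binom{d+1}{2}$. A *gain graph* is a finite directed multigraph $H=(V,E)$, with $V\neq\emptyset$ and loops allowed, together with a *gain* $m_e\in\mathbb Z^d$ for each edge $e$. The gain of a cycle is the sum of the gains of its edges, with a minus sign for edges traversed backwards.

For nonempty $Y\subseteq E$, let $V(Y)$ be the set of vertices incident with $Y$. Let $G(Y)\subseteq\mathbb R^d$ be the span of the gains of the cycles in $Y$. Its dimension $k(Y)$ is also the rank of the group generated by these gains. Put

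$$
f(Y)\;=\;D|V(Y)|-D+\sum_{i=1}^{k(Y)}(d-i)\;=\;D|V(Y)|-d-\binom{d-k(Y)}{2}.
$$

Vertices represent rigid bodies. An infinitesimal motion of the body $v$ is a velocity field
$$s_v(x)=A_vx+t_v,\qquad A_v^{\mathsf T}=-A_v,\quad t_v\in\mathbb R^d.$$
The families $s=(s_v)_{v\in V}$ form a vector space $S$ of dimension $D|V|$.

Edges represent bars. A *placement* chooses, for each edge $e$ from $u$ to $v$, attachment points $p_e,q_e\in\mathbb R^d$ on the bodies $u$ and $v$. The bar joins $p_e$ to $q_e+m_e$. Its length is preserved to first order when $s$ lies in the kernel of the linear form

$$
s\;\longmapsto\;(p_e-q_e-m_e)\cdot\bigl(s_u(p_e)-s_v(q_e)\bigr). \tag{1}
$$

These forms are the *rows* of the rigidity matrix $R$. The kernel of $R$ contains the $d$-dimensional space of common translations. The framework is (infinitesimally) *rigid* if this is the whole kernel. It is *minimally rigid* if, in addition, no bar can be removed without losing rigidity.

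A placement is *generic* if every minor of $R$ that is nonzero as a polynomial in the attachment points is nonzero at that placement. In particular:

> **(G)** A set of rows that is dependent at a generic placement is dependent at every placement.

Ross phrases these definitions by replacing each body with an isostatic bar–joint framework. Section 4 checks that this gives the same notion of generic rigidity.

**Theorem 1** (Ross [6] for $d=3$; Tanigawa [7] for all $d$). *At a generic placement, the rows of $R$ are independent if and only if*
$$
|Y|\le f(Y)\qquad\text{for every nonempty }Y\subseteq E. \tag{$*$}
$$
*Consequently, a gain graph is generically minimally rigid on the fixed torus if and only if $|E|=D|V|-d$ and $(*)$ holds.*

For $d=3$ the conditions read
$$|E|=6|V|-3,\qquad |Y|\le 6|V(Y)|-6+\sum_{i=1}^{k(Y)}(3-i),$$
which is the main theorem of [6]. When all gains are zero, the first assertion is the counting form of Tay's theorem for finite body–bar frameworks [8].

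## 2. Previous proofs and what is new

Ross's proof [6] is inductive. It adapts the Fekete–Szegő construction of $[6,3]$-graphs to gain graphs, through a case analysis on the dimensions of gain spaces. It then shows geometrically that each construction step preserves rigidity.

The simplest earlier proof known to me is Tanigawa's [7, §§3, 5, 7], which also covers point groups and crystallographic groups. Later work on periodic and symmetric body–bar frameworks relies on his result [2, 3]. His proof has three stages:

1. Assign a linear subspace to each edge, using a representation of the group on an exterior power, and compute the rank function of the resulting polymatroid.
2. Choose a generic vector in each subspace and apply Lovász's theorem on generic points in flats [4].
3. Show that the rank is unchanged when the vectors are required to come from actual bars. This uses the fact that the Grassmannian is an irreducible variety spanning the exterior power.

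**The contribution of this paper is a proof that replaces stages 2 and 3 by one elementary paragraph.** Those stages arise because the possible rows of a bar need not form a linear space: one enlarges them to a linear space and then has to return. We move the endpoints of an actual bar, so neither step is needed. The proof uses no graph construction, tree packing, submodularity, matroid theorem, exterior algebra or irreducibility argument, and it quotes no result from rigidity theory.

Two ingredients have antecedents. Lemma 3 below is an elementary dual form of Tanigawa's stage 1. Varying one element of a minimal dependent set is a familiar device for generic points in linear subspaces, in the circle of ideas of Rado [5] and Lovász [4]. The simplification comes from applying it directly to the bars.

As a by-product, Section 5 treats a flexible lattice with prescribed gains. Borcea, Streinu and Tanigawa [1] solved that problem for one body. For several bodies, they determined which unlabelled graphs admit *some* minimally rigid choice of gains. I am not aware of an earlier statement of Theorem 4.

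## 3. Proof of Theorem 1

Say that $s\in S$ *locks* the edge $e$ from $u$ to $v$ if
$$
A_u=A_v\qquad\text{and}\qquad t_v-t_u=A_um_e .
$$
This means that the body $u$ and the translate of the body $v$ by $m_e$ move as one rigid body. Let $L(Y)$ be the subspace of those $s\in S$ that lock every edge of $Y$.

**Lemma 2.** *A family $s$ locks $e$ if and only if the row of $e$ vanishes on $s$ for every choice of $p_e,q_e$.*

*Proof.* Put $x=p_e-q_e-m_e$. Since $x\cdot A_ux=0$, the value of (1) is
$$
x\cdot\bigl((A_u-A_v)q_e+t_u+A_um_e-t_v\bigr).
$$
The vectors $x$ and $q_e$ range independently over $\mathbb R^d$. So this expression is always zero exactly when $A_u-A_v=0$ and $t_u+A_um_e-t_v=0$. ∎

**Lemma 3.** *For nonempty $Y\subseteq E$ we have $\operatorname{codim}L(Y)\le f(Y)$, with equality if $Y$ is connected.*

*Proof.* Vertices outside $V(Y)$ do not affect the codimension, so assume $V=V(Y)$. Let $L'$ consist of those $s\in L(Y)$ in which all the $A_v$ equal one matrix $A$. If $Y$ is connected, then $L'=L(Y)$.

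Given $A$, the equations $t_v-t_u=Am_e$ for $e\in Y$ are solvable exactly when their right-hand sides have signed sum zero around every cycle, that is, when $A$ vanishes on $G(Y)$. Such skew matrices correspond to the skew maps of $G(Y)^\perp$, so they form a space of dimension $\binom{d-k(Y)}2$.

For each such $A$, we may choose $t$ freely at one vertex in each of the $c$ components of $Y$, and the remaining values are then determined. Hence
$$\dim L'=cd+\binom{d-k(Y)}2,$$
and both assertions follow. ∎

**Necessity of $(*)$.** By Lemma 2, the rows of $Y$ vanish on $L(Y)$. If they are independent, then $|Y|\le\operatorname{codim}L(Y)\le f(Y)$.

**Sufficiency of $(*)$.** Suppose that the rows are dependent at a generic placement, and let $C\subseteq E$ be a minimal dependent set. It is connected, because rows from different components involve disjoint sets of variables. Let $M\subseteq S$ be the common kernel of its rows, so that $\operatorname{codim}M=|C|-1$.

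Pick $e\in C$ and move its two attachment points anywhere, leaving the other bars in place. The rows of $C\setminus\{e\}$ are unchanged, so they are still independent. By (G), the rows of $C$ are still dependent. The new row of $e$ is therefore a linear combination of the rows of $C\setminus\{e\}$, and so it vanishes on $M$. By Lemma 2, every $s\in M$ locks $e$. As $e$ was arbitrary, $M\subseteq L(C)$, and Lemma 3 gives
$$
|C|-1=\operatorname{codim}M\;\ge\;\operatorname{codim}L(C)=f(C).
$$
Thus $C$ violates $(*)$.

**Minimal rigidity.** The framework is rigid exactly when $\operatorname{rank}R=D|V|-d$. So it is minimally rigid exactly when $|E|=D|V|-d$ and the rows are independent. This proves Theorem 1. ∎

## 4. Agreement with Ross's definitions

In [6], each body is a finite isostatic bar–joint framework whose edges have gain zero and whose joints span an affine subspace of dimension at least $d-1$. The $2|E|$ ends of the bars are distinct joints, and all joints lie in the unit cell. Rigidity and genericity are defined as in Section 1, but using the periodic rigidity matrix $\widehat R$ of the whole bar–joint framework. Minimal rigidity amounts to rigidity together with $|E|=D|V|-d$.

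Since the body $v$ is isostatic, joint velocities satisfy its internal constraints exactly when they are the restriction of a field $s_v(x)=A_vx+t_v$ with $A_v$ skew. This field is unique. Indeed, if $Ax+t$ vanishes on an affine hyperplane, then the skew matrix $A$ has rank at most one. Hence $A=0$, and then $t=0$.

Under this identification, the remaining rows of $\widehat R$ become the forms (1). Therefore $\ker\widehat R\cong\ker R$, with translations corresponding to translations.

Both genericity conditions, and the conditions on the bodies, hold on open dense sets of joint positions. They therefore hold simultaneously at some position in the unit cell. So $\widehat R$ and $R$ have the same generic nullity, and the two definitions of generic minimal rigidity agree.

## 5. Two further uses of the argument

This section is not needed for Theorem 1.

### Other symmetry groups

The brevity of Section 3 does not come from restricting to translations. Suppose that the gain of an edge from $u$ to $v$ is any isometry $\gamma(x)=Ox+m$, as in the symmetric setting of [7]. Its row is
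$$
(p-\gamma q)\cdot\bigl(s_u(p)-Os_v(q)\bigr)=(p-\gamma q)\cdot\bigl(s_u(\gamma q)-Os_v(q)\bigr).
$$
This vanishes for all $p,q$ exactly when $s_u=O\circ s_v\circ\gamma^{-1}$, which we take as the definition of locking.

For connected $Y$, a family locking $Y$ is determined on $V(Y)$ by its value at one vertex $w$. That value can be any rigid velocity field invariant under the composed gains of all closed walks in $Y$ at $w$. If these fields form a space of dimension $\iota(Y)$, then $\operatorname{codim}L(Y)=D|V(Y)|-\iota(Y)$.

The necessity and sufficiency arguments now apply unchanged. The generic rows are independent if and only if $|Y|\le D|V(Y)|-\iota(Y)$ for every nonempty connected $Y$.

### A flexible lattice

Return to gains in $\mathbb Z^d$. In the model of [1], the lattice has an invertible basis matrix $\Lambda$, whose velocity is an additional unknown. Write this velocity as $B\Lambda$, where $B$ is an arbitrary $d\times d$ matrix, and put $\lambda_e=\Lambda m_e$. The row of $e$ is

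$$
(s,B)\;\longmapsto\;(p_e-q_e-\lambda_e)\cdot\bigl(s_u(p_e)-s_v(q_e)-B\lambda_e\bigr). \tag{2}
$$

The trivial motions are those in which every $s_v$ equals one field $Ax+t$ and $B=A$. They form a space of dimension $D$, so rigidity means that the rows have rank $D(|V|-1)+d^2$.

For nonempty $Y\subseteq E$ with components $Y_1,\dots,Y_c$, put
$$
\sigma(Y)=\dim\operatorname{span}\bigl\{xx^{\mathsf T}: x\in G(Y_1)\cup\dots\cup G(Y_c)\bigr\},
\qquad
g(Y)=\sigma(Y)+\sum_{i=1}^c f(Y_i).
$$

**Theorem 4.** *For any invertible $\Lambda$ and a generic placement, the rows (2) are independent if and only if $|Y|\le g(Y)$ for every nonempty $Y\subseteq E$. The framework is minimally rigid if and only if, in addition, $|E|=D(|V|-1)+d^2$.*

*Proof.* By the calculation in Lemma 2, the row of $e$ vanishes on $(s,B)$ for all $p_e,q_e$ exactly when
$$
A_u=A_v,\qquad t_v-t_u=(A_u-B)\lambda_e .
$$
Let $L(Y)$ be the solution space of these equations for $e\in Y$. We claim that $\operatorname{codim}L(Y)=g(Y)$.

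On the component $Y_i$, all the $A_v$ equal one skew matrix $A_i$. As in Lemma 3, the equations for $t$ are solvable exactly when $A_i$ agrees with $B$ on $W_i=\Lambda G(Y_i)$, and they then leave $d$ free parameters.

Put $k_i=k(Y_i)$, and take an orthonormal basis of $\mathbb R^d$ that begins with a basis of $W_i$. In this basis, $B$ prescribes the first $k_i$ columns of $A_i$. These columns extend to a skew matrix exactly when their top $k_i\times k_i$ block is skew, that is, when $x^{\mathsf T}Bx=0$ for all $x\in W_i$. The extension then has $\binom{d-k_i}{2}$ free parameters.

Thus $B$ must be orthogonal, in the entrywise inner product, to all $xx^{\mathsf T}$ with $x\in\bigcup_iW_i$. These are $\sigma(Y)$ independent conditions, because $X\mapsto\Lambda X\Lambda^{\mathsf T}$ is invertible. For each such $B$, the component $Y_i$ has $d+\binom{d-k_i}2$ free parameters out of $D|V(Y_i)|$. This proves the claim.

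The necessity and sufficiency arguments of Section 3 now apply with $g$ in place of $f$. A minimal dependent set need no longer be connected. Connectivity is not needed here, because the claim gives equality for every nonempty $Y$. The last assertion follows from the rank required for rigidity. ∎

For connected $Y$ we have $\sigma(Y)=\binom{k(Y)+1}{2}$, and so $g(Y)=D|V(Y)|-D+d\,k(Y)$. For a single body, Theorem 4 therefore reduces to the condition $|Y|\le d\,k(Y)$ found in [1].
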